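\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\MC}{\mathit{MC}}
\newcommand{\gain}{\mathit{gain}}

\begin{document}

\begin{frontmatter}

\title{Extended Justified Representation with Sublinear Turnover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study approval-based committee voting when the number of seats grows. A committee with extended justified representation (EJR) can be computed efficiently for each size, but it is open whether these committees can be chosen so that no member ever loses her seat. We show that only a vanishing fraction of the members must be replaced per added seat, on average. We give a polynomial-time rule that satisfies EJR exactly at every size and unseats at most $K^{3/2}+5K$ members in total over the sizes $1,\dots,K$. Proportional Approval Voting can unseat $\Omega(K^2)$. Our rule also satisfies EJR+ and has optimal proportionality degree. If the quota is relaxed by a factor $1+\varepsilon$, the total drops to $O(K/\varepsilon)$. Whether it can be zero for exact EJR remains open.
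\end{abstract}

\end{frontmatter}

\section{Introduction}

In approval-based committee voting, every voter names the candidates she finds acceptable and $k$ candidates are elected (see \cite{LaSk23} for a survey). A standard requirement is \emph{extended justified representation} (EJR) \cite{ABC17}: a group that is large enough for $\ell$ seats and agrees on $\ell$ candidates must contain a voter who approves $\ell$ winners. Aziz and Huang \cite{AzHu17} showed that EJR can be reached in polynomial time by swaps that improve the score of Proportional Approval Voting (PAV); see also \cite{AEH18}. For a fixed $k$, much more is now known. The stronger axioms EJR+ \cite{BrPe23} and full justified representation \cite{FrPe26} are achievable in polynomial time, and so is the core \cite{BGP26}.

Less is known about how the committees for different sizes relate. This matters whenever seats are added over time or a shortlist is extended. A rule is \emph{committee monotone} if adding a seat never unseats a member. Such rules amount to rankings of the candidates \cite{SLB17}. Sequential Phragm\'en is committee monotone and satisfies proportional justified representation (PJR), but it fails EJR \cite{BFJL24}. Whether some committee monotone rule satisfies EJR is a prominent open problem \cite{LaSk23,BeFr26}.

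The answer is positive if every candidate can be elected arbitrarily often \cite{BGPSW24} and on some restricted domains (see \cite{BeFr26}). It is negative if weak Pareto optimality is also required \cite{BeFr26}. For arbitrary profiles, the closest result that we know is due to Brill and Peters \cite{BrPe23}: for any two \emph{consecutive} sizes there are nested EJR+ committees. This still allows the whole committee to be replaced at every second step.

We therefore count the members who lose their seats as the committee grows from $1$ to $K$ seats, and call this number the \emph{turnover}. It is zero for committee monotone rules and at most $K^2/2$ for every rule. To our knowledge, no bound of order $o(K^2)$ was known for any EJR rule, efficient or not. A similar measure was studied by Dong and Peters \cite{DoPe25} for a fixed committee size and a changing set of candidates.

\paragraph{Contributions}
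We present a polynomial-time rule that satisfies EJR+ exactly at every size and has turnover at most $K^{3/2}+5K$ (Theorem~\ref{thm:main}). Thus an added seat displaces $O(\sqrt{k})$ of the $k$ members on average. The rule rests on a local statement. For $h\le a+1$, the sizes $a,\dots,a+h$ can be served with at most $h(h-1)$ replacements in total, however large the electorate and the committee are (Theorem~\ref{thm:window}). We also obtain linear turnover for a slightly relaxed quota, and fully nested committees for any three consecutive sizes.

The swaps themselves are those of \cite{AzHu17,AEH18}. The new step is a round trip. We grow the committee through a range of sizes and repair it by swaps along the way. If this takes too many swaps, we shrink the committee back to the initial size. We prove that this returns a better starting committee than the one we left.

These results fall short of solving the open problem. We neither construct a committee monotone EJR rule nor prove that none exists.

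\section{Approval-based Committee Voting, Representation and Turnover}

Let $N$ be a set of $n$ voters and $C$ a set of $m$ candidates. Voter $i$ approves the set $A_i\subseteq C$. For $W\subseteq C$ we write $u_i(W)=|A_i\cap W|$, and for $c\in C$ we write $N_c=\{i\in N: c\in A_i\}$. We abbreviate $W\cup\{c\}$ and $W\setminus\{c\}$ by $W+c$ and $W-c$. A \emph{rule} assigns to each profile and each $k\in\{1,\dots,m\}$ a committee $W_k\subseteq C$ of size $k$. In the following definitions, $W$ has size $k$ and $\ell$ is a positive integer.

\begin{definition}[EJR \cite{ABC17}]
A group $S\subseteq N$ is \emph{$\ell$-cohesive} if $|S|\ge \ell n/k$ and $|\bigcap_{i\in S}A_i|\ge\ell$. The committee $W$ satisfies \emph{EJR} if, for all $\ell$, every $\ell$-cohesive group contains a voter $i$ with $u_i(W)\ge \ell$.
\end{definition}

\begin{definition}[EJR+ \cite{BrPe23}]
Let $\alpha\ge1$. The committee $W$ satisfies \emph{$\alpha$-EJR+} if, for all $\ell$ and all $c\notin W$, every group $S\subseteq N_c$ with $|S|\ge\alpha\ell n/k$ contains a voter $i$ with $u_i(W)\ge\ell$. The case $\alpha=1$ is called \emph{EJR+}.
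\end{definition}

EJR+ implies EJR. Indeed, either all common candidates of a cohesive group are elected, or one of them can serve as $c$.

We say that $W$ has \emph{optimal proportionality degree} if, for all $\ell$, the average of $u_i(W)$ over every $\ell$-cohesive group exceeds $\ell-1$. This bound cannot be replaced by $\ell-1+\delta$ for any fixed $\delta>0$ \cite{AEH18}.

\begin{definition}[Turnover]
The \emph{turnover} of committees $W_a,\dots,W_b$ with $|W_k|=k$ is
\[
\sum_{k=a}^{b-1}|W_k\setminus W_{k+1}|.
\]
The \emph{turnover of a rule up to $K$} on a profile is the turnover of $W_1,\dots,W_K$.
\end{definition}

\section{PAV-score and Swaps}

Let $H(p)=\sum_{j=1}^{p}1/j$, with $H(0)=0$. We normalize the PAV-score by the number of voters:
\[
F(W)=\frac1n\sum_{i\in N}H(u_i(W)).
\]
For $c\notin W$ and $d\in W$, define
\begin{align*}
\gain(c,W)&=F(W+c)-F(W)=\frac1n\sum_{i\in N_c}\frac{1}{u_i(W)+1},\\
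\MC(d,W)&=F(W)-F(W-d)=\frac1n\sum_{i\in N_d}\frac{1}{u_i(W)}.
\end{align*}
Let $\lambda(W)=\max_{c\notin W}\gain(c,W)$, with $\lambda(C)=0$.

To \emph{grow} $W$ means to add a candidate of maximum gain. To \emph{shrink} $W$ means to remove a member $d$ of minimum $\MC(d,W)$. A \emph{swap} grows $W$ and then shrinks the result. Ties are broken by a fixed order on $C$.

The next two lemmas collect known facts \cite{ABC17,AzHu17,AEH18,BrPe23}. We include their short proofs.

\begin{lemma}\label{lem:basic}
Let $V,W\subseteq C$.
\begin{enumerate}
\item[(i)] If $V\subseteq W$, then $\lambda(W)\le\lambda(V)$.
\item[(ii)] Shrinking a set of size $j\ge1$ lowers $F$ by at most $1/j$.
\item[(iii)] If $|W|=k$ and $\lambda(W)\ge\alpha/k$, then a swap raises $F$ by at least $\frac{\alpha}{k}-\frac{1}{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $u_i(W)\ge u_i(V)$ for all $i$. Hence every $c\notin W$ has $\gain(c,W)\le\gain(c,V)$.

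For (ii), a voter with $u_i(W)>0$ contributes exactly $1/n$ to $\sum_{d\in W}\MC(d,W)$, and the other voters contribute nothing. The sum is thus at most $1$, so one of its $j$ terms is at most $1/j$.

For (iii), growing adds $\lambda(W)$ to the score. Now apply (ii) with $j=k+1$.
\end{proof}

Call a committee $W$ of size $k$ \emph{$\alpha$-bounded} if $\lambda(W)<\alpha/k$.

\begin{lemma}\label{lem:ejr}
An $\alpha$-bounded committee satisfies $\alpha$-EJR+. A $1$-bounded committee also has optimal proportionality degree.
\end{lemma}

\begin{proof}
Let $c\notin W$ and $S\subseteq N_c$ with $|S|\ge\alpha\ell n/k$. Then
\[
\sum_{i\in S}\frac{1}{u_i(W)+1}\le n\,\lambda(W)<\frac{\alpha n}{k}\le\frac{|S|}{\ell}.
\]
So the harmonic mean of the numbers $u_i(W)+1$, $i\in S$, exceeds $\ell$, and hence so does their arithmetic mean. The average of $u_i(W)$ over $S$ therefore exceeds $\ell-1$, and some $i\in S$ has $u_i(W)\ge\ell$.

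For $\alpha=1$, this covers every $\ell$-cohesive group with an unelected common candidate. In any other $\ell$-cohesive group, every voter has $u_i(W)\ge\ell$.
\end{proof}

A high score does not by itself keep committees of different sizes close to each other. Recall that the PAV rule maximizes $F$.

\begin{proposition}\label{prop:pav}
For each $K\ge4$ there is a profile on which PAV has turnover $\Omega(K^2)$ up to $K$, under any tie-breaking.
\end{proposition}

\begin{proof}
Let $J$ be the set of even integers in $(K/2,K]$. For each $j\in J$ take a block $C_j$ of $j$ candidates, with the blocks disjoint. For every way of choosing exactly half of each block, create one voter who approves the chosen candidates. If this gives fewer than $K$ candidates, add one more block of size $2K$, treated in the same way.

Let $|W|=k\in J$. Each candidate is approved by half of the voters, so the average of $u_i(W)$ is the integer $k/2$. The increments of $H$ strictly decrease. Hence $F(W)\le H(k/2)$, with equality exactly when $u_i(W)$ is the same for all voters.

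The halves of the blocks are chosen independently, so $u_i(W)$ is constant exactly when $W$ is a union of blocks. Any two blocks together have more than $K$ candidates. Thus $C_k$ is the unique PAV committee of size $k$. Whenever $k,k+2\in J$, all $k>K/2$ members are unseated between these two sizes. There are $K/4-O(1)$ such values of $k$.
\end{proof}

\section{RoundTripPAV}

Fix $\alpha\ge1$ and a \emph{window} of sizes $a,\dots,b$ with $1\le a\le b\le m$. Define
\[
\gamma=\frac{\alpha}{b}-\frac{1}{b+1},\qquad
L=\sum_{j=a+1}^{b}\Bigl(\frac1j-\frac1b\Bigr),\qquad
B=\Bigl\lceil \frac{L}{\gamma}\Bigr\rceil .
\]
The expression $\frac{\alpha}{k}-\frac1{k+1}=\frac{\alpha-1}{k}+\frac{1}{k(k+1)}$ is positive and decreasing in $k$. By Lemma~\ref{lem:basic}(iii), a swap applied to a committee of size $k\le b$ that is not $\alpha$-bounded therefore raises $F$ by at least $\gamma$. Also, $\gamma\ge\frac{1}{b(b+1)}$. For fixed $a$ and $\alpha$, the number $B$ is non-decreasing in $b$.

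Algorithm~\ref{alg} makes \emph{passes} through the window. A pass starts from a committee $V$ of size $a$. It adds one seat at a time and swaps whenever the current committee is not $\alpha$-bounded. As soon as it has made $B+1$ swaps, the pass is abandoned. The current committee is then shrunk to size $a$, and the next pass starts from there.

\begin{algorithm}[h!]
\caption{RoundTripPAV}\label{alg}
\begin{algorithmic}[1]
\REQUIRE A profile, a rational $\alpha\ge 1$, and sizes $1\le a\le b\le m$.
\ENSURE Committees $W_a,\dots,W_b$.
\STATE $V\leftarrow$ the first $a$ candidates in the fixed order
\STATE $W\leftarrow V$; $s\leftarrow0$ \label{line:start}
\FOR{$k=a,\dots,b$}
  \IF{$k>a$}
    \STATE grow $W$ \label{line:grow}
  \ENDIF
  \WHILE{$\lambda(W)\ge\alpha/k$}
    \STATE apply a swap to $W$; $s\leftarrow s+1$
    \IF{$s=B+1$}
      \STATE shrink $W$ repeatedly until $|W|=a$ \label{line:shrink}
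      \STATE $V\leftarrow W$; go to line~\ref{line:start}
    \ENDIF
  \ENDWHILE
  \STATE $W_k\leftarrow W$
\ENDFOR
\RETURN $W_a,\dots,W_b$
\end{algorithmic}
\end{algorithm}

It is not obvious that the algorithm stops. An added seat may contribute almost nothing to the score, while removing a seat may cost about $1/k$. A single such loss would outweigh about $k$ swaps when $\alpha=1$. The next lemma shows that a pass that still needs swaps cannot have added a seat of low value.

\begin{lemma}\label{lem:additions}
Suppose that a pass makes a swap at size $k$. Then each earlier execution of line~\ref{line:grow} in this pass raised $F$ by at least $\alpha/k$.
\end{lemma}

\begin{proof}
Such an execution grows the committee $W_{j-1}$ of this pass, for some $j$ with $a<j\le k$. It raises $F$ by $\lambda(W_{j-1})$. Consider the first swap after it. This swap takes place at some size $k'$ with $j\le k'\le k$. Just before the swap, the current committee $W$ contains $W_{j-1}$, because only additions have occurred in between. By Lemma~\ref{lem:basic}(i) and the condition of the while loop,
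\[
\lambda(W_{j-1})\ge\lambda(W)\ge\frac{\alpha}{k'}\ge\frac{\alpha}{k}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
If a pass starts from $V$ and is abandoned, then the next pass starts from a committee $V'$ with $F(V')\ge F(V)+\gamma$.
\end{lemma}

\begin{proof}
Let the pass be abandoned at size $k$. It has made $B+1$ swaps, each of which raised $F$ by at least $\gamma$. It has executed line~\ref{line:grow} exactly $k-a$ times. Its last swap was at size $k$, so by Lemma~\ref{lem:additions} each of these executions raised $F$ by at least $\alpha/k\ge1/b$. By Lemma~\ref{lem:basic}(ii), line~\ref{line:shrink} lowers $F$ by at most $\sum_{j=a+1}^{k}1/j$. Therefore
\[
F(V')-F(V)\ \ge\ (B+1)\gamma-\sum_{j=a+1}^{k}\Bigl(\frac1j-\frac1b\Bigr)\ \ge\ (B+1)\gamma-L\ \ge\ \gamma . \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:time}
RoundTripPAV stops in polynomial time. It returns $\alpha$-bounded committees $W_a,\dots,W_b$ whose turnover is at most $B$.
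\end{proposition}

\begin{proof}
Every committee of size $a$ has a score between $0$ and $H(a)$. By Lemma~\ref{lem:round}, at most $H(a)/\gamma\le b(b+1)H(a)$ passes are abandoned.

A pass grows or shrinks $O(B+b)$ times, and $B\le b(b+1)H(b)+1$. Each such step takes $O(nm)$ arithmetic operations. All scores are fractions whose denominators divide $n\,(b+1)!$, so they have polynomial length.

In the last pass, $W_k$ is recorded only after the while loop has ended, so it is $\alpha$-bounded. A member of $W_{k-1}$ can be missing from $W_k$ only because of a swap at size $k$. Each swap removes one member, and the last pass makes at most $B$ swaps.
\end{proof}

For the exact quota, $B$ is controlled by the length of the window.

\begin{theorem}\label{thm:window}
Let $a\ge1$, $h\ge0$ and $a+h\le m$. In polynomial time one can compute committees $W_a,\dots,W_{a+h}$ that all satisfy EJR+, all have optimal proportionality degree, and have turnover at most
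\[
\left\lceil \frac{h(h-1)}{2}\cdot\frac{a+h+1}{a+1}\right\rceil .
\]
If $h\le a+1$, the turnover is at most $h(h-1)$. In that case at least $a-h(h-1)$ candidates belong to all of the committees.
\end{theorem}

\begin{proof}
Run RoundTripPAV with $\alpha=1$ and $b=a+h$. Then $\gamma=\frac{1}{b(b+1)}$ and
\[
L=\sum_{j=a+1}^{b}\frac{b-j}{jb}\le\frac{h(h-1)}{2(a+1)b}.
\]
So $B$ is at most the stated number, and Proposition~\ref{prop:time} and Lemma~\ref{lem:ejr} apply. If $h\le a+1$, then $b+1\le2(a+1)$ and hence $B\le h(h-1)$. A member of $W_a$ that is never unseated belongs to all of the committees.
\end{proof}

To obtain a rule for all sizes, we split the sizes into windows and allow a complete change of committee between windows. This balancing is the usual periodic rebuilding from dynamic algorithms.

\begin{theorem}\label{thm:main}
The following rules exist and are computable in polynomial time.
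\begin{enumerate}
\item[(i)] A rule that satisfies EJR+ and has optimal proportionality degree at every size, and whose turnover up to $K$ is at most $K^{3/2}+5K$ for every profile and every $K\le m$.
\item[(ii)] For each rational $\varepsilon>0$, a rule that satisfies $(1+\varepsilon)$-EJR+ at every size, and whose turnover up to $K$ is at most $(4+2/\varepsilon)K$ for every profile and every $K\le m$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we fix a partition of the positive integers into windows and cut it off at $m$. Given $k$, the rule runs RoundTripPAV on the window that contains $k$ and outputs $W_k$. The algorithm is deterministic, so all sizes in a window use the same run. The representation guarantees follow from Proposition~\ref{prop:time} and Lemma~\ref{lem:ejr}. Cutting off a window does not increase $B$, so it suffices to bound the turnover for full windows.

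(i) Take $\alpha=1$ and the windows $\{r^2,\dots,r^2+2r\}$ for $r\ge1$. Apply Theorem~\ref{thm:window} with $a=r^2$ and $h=2r$. We have
\[
r(2r-1)\,\frac{(r+1)^2}{r^2+1}\le r(2r-1)\Bigl(1+\frac2r\Bigr)=2r^2+3r-2,
\]
and the right side is an integer. It therefore bounds the turnover inside window $r$. The step to the next window unseats at most $r^2+2r$ members. With $R=\lfloor\sqrt K\rfloor$, the turnover up to $K$ is at most
\[
\sum_{r=1}^{R}(3r^2+5r-2)=R^3+4R^2+R\le K^{3/2}+5K .
\]

(ii) Take $\alpha=1+\varepsilon$ and the windows $\{a,\dots,2a-1\}$, where $a$ is a power of two. Here $\gamma>\varepsilon/(2a)$ and
\[
L\le(a-1)\Bigl(\frac{1}{a+1}-\frac{1}{2a-1}\Bigr)=\frac{(a-1)(a-2)}{(a+1)(2a-1)}\le\frac12 .
\]
Hence $B\le a/\varepsilon+1$. The step to the next window unseats at most $2a-1$ members. So each window accounts for at most $(2+1/\varepsilon)a$, and the powers of two $a\le K$ sum to less than $2K$.
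\end{proof}

For $h=1$, Theorem~\ref{thm:window} gives nested committees for two consecutive sizes, as in \cite{BrPe23}. Starting the round trip in the middle of the window gives one size more.

\begin{proposition}\label{prop:three}
For $2\le k\le m-1$, one can compute in polynomial time committees $W_{k-1}\subset W_k\subset W_{k+1}$ that all satisfy EJR+ and have optimal proportionality degree.
\end{proposition}

\begin{proof}
Maintain a committee $V$ of size $k$. Let $V^-$ and $V^+$ be obtained by shrinking and by growing $V$, respectively. As long as one of these three committees is not $1$-bounded, update $V$ by an applicable case below.
\begin{itemize}
\item If $\lambda(V^-)\ge\frac1{k-1}$, replace $V$ by the result of growing $V^-$. This raises $F$ by at least $\frac{1}{k-1}-\frac1k$.
\item If $\lambda(V)\ge\frac1k$, apply a swap to $V$. This raises $F$ by at least $\frac1k-\frac1{k+1}$.
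\item If $\lambda(V^+)\ge\frac1{k+1}$, then also $\lambda(V)\ge\frac1{k+1}$ by Lemma~\ref{lem:basic}(i). Grow $V$ twice and then shrink it twice. This raises $F$ by at least $\frac{2}{k+1}-\frac1{k+2}-\frac1{k+1}$.
\end{itemize}
Every update raises $F$ by at least $\frac{1}{(k+1)(k+2)}$, so there are $O(k^2\log k)$ updates. At the end, Lemma~\ref{lem:ejr} applies to $V^-\subset V\subset V^+$.
\end{proof}

\section{Discussion}

We have shown that exact EJR at all committee sizes is compatible with replacing, on average, an $O(1/\sqrt{k})$ fraction of the members per added seat. Table~\ref{tab} compares the resulting rules with earlier ones.

\begin{table}[h!]
\centering
\begin{tabular}{llcc}
\toprule
Rule & Guarantee & Turnover up to $K$ & Poly.\ time\\
\midrule
RoundTripPAV, $\alpha=1$ & EJR+ & $\le K^{3/2}+5K$ & yes\\
RoundTripPAV, $\alpha=1+\varepsilon$ & $(1+\varepsilon)$-EJR+ & $\le(4+2/\varepsilon)K$ & yes\\
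MaxSwapPAV \cite{AzHu17} & EJR & $O(K^2)$ (trivial) & yes\\
PAV \cite{ABC17} & EJR+ & $\Theta(K^2)$ & NP-hard \cite{AGG15}\\
Seq.\ Phragm\'en \cite{BFJL24} & PJR & $0$ & yes\\
\bottomrule
\end{tabular}
\caption{Representation and worst-case turnover. The first two rows are Theorem~\ref{thm:main}. The lower bound for PAV is Proposition~\ref{prop:pav}.}
\label{tab}
\end{table}

The bounds of Theorem~\ref{thm:main} are amortized. At the boundary between two windows, our rules may replace the entire committee. We do not know whether exact EJR can be maintained with $o(k)$ replacements at every single step. We also have no lower bound that matches the exponent $3/2$.

Our argument uses only the existence of one unelected candidate that a group agrees on, which is why it yields EJR+. An EJR violation provides $\ell$ common candidates. This additional supply seems the natural resource for lowering the turnover further, and possibly to zero.

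\end{document}
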